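\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xin}{\mathfrak{X}_{\mathrm{in}}}
\newcommand{\Xout}{\mathfrak{X}_{\mathrm{out}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pa}{\partial}
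\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Harmonic analysis and Pfaffian point processes]{Harmonic analysis on $U(\infty)/O(\infty)$ and $U(2\infty)/Sp(\infty)$ and Pfaffian point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral decomposition of Olshanski's $zw$-spherical functions on the symmetric spaces $U(\infty)/O(\infty)$ and $U(2\infty)/Sp(\infty)$.
For all non-degenerate $z,w\in\C$ with $\re(z+w)>-\frac12$, we prove that the spectral measure gives a Pfaffian point process on the twice punctured line, and we compute its kernel in terms of Gauss hypergeometric functions.
The formula describes the four infinite families of spectral parameters jointly. It is the real and quaternionic counterpart of the theorem of Borodin and Olshanski for $U(\infty)$.
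The proof uses a first order difference equation relating the skew kernel to a Christoffel--Darboux kernel, together with estimates for Askey--Lesky polynomials that are uniform on the whole lattice.
\end{abstract}

\maketitle

\section{Introduction and main results}

How does a natural spherical function on an infinite-dimensional symmetric space split into irreducible ones?
For the group $U(\infty)$ this problem of harmonic analysis was formulated by Olshanski \cite{Ol03a}. In \cite{Ol03b} he constructed the corresponding spherical functions on other inductive limits of compact symmetric spaces. Three of these limits have a root system of type $A$. They come from
\[
U(n)/O(n),\qquad (U(n)\times U(n))/U(n),\qquad U(2n)/Sp(n),
\]
and are labelled by the Jack parameter $\theta=\frac12,1,2$ respectively. In rank $n$, the irreducible spherical functions are the Jack functions $\Phi_\lambda(u_1,\dots,u_n)$, normalised to be $1$ at $(1,\dots,1)$ and indexed by signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\Z^n$. For $z,w\in\C$ with $\re(z+w)>-\frac12$, the \emph{$zw$-measure} is the probability measure
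\begin{equation}\label{zw}
\Prob_n(\lambda)=\frac1{Z_n}\prod_{i<j}\frac{(l_i-l_j)\,\Gamma(l_i-l_j+\theta)}{\Gamma(l_i-l_j+1-\theta)}
\prod_{i=1}^n\frac{1}{|\Gamma(z+1+\theta(n-1)-l_i)\,\Gamma(w+1+l_i)|^2},
\end{equation}
where $l_i=\lambda_i+\theta(n-i)$. By \cite{Ol03b}, the functions $\sum_\lambda\Prob_n(\lambda)\Phi_\lambda$ are consistent under the specialisation $u_n=1$. They therefore define a spherical function $\Phi_{z,w}$ in infinite rank.

The irreducible spherical functions $\Phi^\omega$ in infinite rank are indexed by $\omega=(\alpha^\pm,\beta^\pm,\gamma^\pm)$. Here $\alpha^\pm$ and $\beta^\pm$ are non-increasing summable sequences of non-negative numbers, $\beta_1^++\beta_1^-\le1$ and $\gamma^\pm\ge0$, see \cite[Theorem 1.3]{OO98}. The task is to describe the \emph{spectral measure} $\mu_{z,w}$ in the decomposition $\Phi_{z,w}=\int\Phi^\omega\,d\mu_{z,w}(\omega)$. Following Borodin and Olshanski \cite{BO05}, we attach to $\omega$ the configuration
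\begin{equation}\label{conf}
\mathcal C(\omega):=\{1+\alpha_i^+/\theta\}\sqcup\{1-\beta_i^+\}\sqcup\{\beta_i^-\}\sqcup\{-\alpha_i^-/\theta\}
\end{equation}
in $\X:=\R\setminus\{0,1\}$, discarding points equal to $0$ or $1$. Thus $\mu_{z,w}$ becomes a point process, and one asks for its correlation functions \cite[Problem $4'$]{BO05}.

For $\theta=1$ the answer is the main theorem of \cite{BO05}: the process is determinantal, with the hypergeometric kernel. Cuenca \cite{Cu18} proved the same for the spaces of type $BC$ with $\theta=1$.

Less is known for $\theta\neq1$. Pfaffian kernels for discrete orthogonal and symplectic ensembles were obtained by Borodin and Strahov \cite{BS09} and, in the symplectic case, by Forrester and Li \cite{FL20}. Strahov \cite{St10} computed such kernels for the $z$-measures on partitions with $\theta=\frac12,2$, which belong to the infinite symmetric group. Global fluctuations of $zw$-measures whose parameters grow with $n$ were studied in \cite{BGG17}, and the existence of a limit process for a Macdonald deformation of \eqref{zw} was proved in \cite{Ol21}. To our knowledge, the correlation functions of \eqref{conf} have not been found for either $U(\infty)/O(\infty)$ or $U(2\infty)/Sp(\infty)$. We determine them for both spaces.

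\medskip

We first treat finite rank. Throughout, we write
\[
(a,b,M):=\begin{cases}(2z,\,2w,\,n)&\text{if }\theta=\frac12,\\ (z,\,w,\,2n)&\text{if }\theta=2,\end{cases}
\qquad s:=\re(a+b).
\]
Hence $s>-1$ in both cases, and $s>-\frac12$ if $\theta=2$. We take $M$ even, which is enough for the passage to the limit. We also assume that the parameters are \emph{non-degenerate}, meaning that $a,b\notin\Z$. Equivalently, each $\Prob_n$ charges every signature.

Put $\nu=2\lambda$ if $\theta=\frac12$, and $\nu=(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)$ if $\theta=2$. The set
\[
X(\lambda):=\{\nu_i+M-i:\ 1\le i\le M\}
\]
determines a tiling of $\Z$ by monomers $\{x\}$ and dimers $\{x,x+1\}$. The set of monomers is $X(\lambda)$ if $\theta=\frac12$, and $\Z\setminus X(\lambda)$ if $\theta=2$. In both cases the other sites split into dimers in a unique way.

Define
\begin{equation}\label{Wg}
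W(x):=\frac1{|\Gamma(a+M-x)\Gamma(b+1+x)|^2},\qquad
g(x):=2\,\bigg|\frac{\Gamma(\frac{a+M+1-x}2)\,\Gamma(\frac{b+2+x}2)}{\Gamma(\frac{a+M-x}2)\,\Gamma(\frac{b+1+x}2)}\bigg|.
\end{equation}
We have $W(x)\asymp|x|^{-2s-2M}$ as $|x|\to\infty$ in $\Z$. So for each $m\le M-1$ there is a unique monic polynomial $\fp_m$ of degree $m$ that is orthogonal to all lower degrees with respect to $W$. These are the Askey--Lesky polynomials of \cite{BO05}. Let $K$ be the orthogonal projection of $\ell^2(\Z)$ onto the span of $\sqrt W\fp_0,\dots,\sqrt W\fp_{M-2}$, and set
\[
u:=\sqrt W\,\fp_{M-2},\qquad v:=\sqrt W\,\fp_{M-1},\qquad c:=2(s+1)/\|u\|^2 .
\]
Finally, let
\[
E(x,y):=\begin{cases}1&x>y,\ x\text{ odd},\ y\text{ even},\\ -1&x<y,\ x\text{ even},\ y\text{ odd},\\ 0&\text{otherwise},\end{cases}
\qquad R(x,y):=\frac{E(x,y)}{g(x)g(y)}.
\]
We multiply kernels as matrices, regard $g$ as a diagonal matrix, and write $(f\otimes f')(x,y)=f(x)f'(y)$.

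\begin{prop}\label{Prop_finite}
Let
\begin{equation}\label{G}
G:=\begin{cases}
g\,\big[R(K-1)+c\,Rv\otimes Ru\big]\,g&\text{if }\theta=\frac12,\smallskip\\
-g\,\big[RK+c\,Ru\otimes Rv+\|v\|^{-2}(Rv\otimes v-v\otimes Rv)\big]\,g&\text{if }\theta=2.
\end{cases}
\end{equation}
Then $G$ is antisymmetric, and for distinct $x_1,\dots,x_k\in\Z$,
\begin{equation}\label{dimers}
\Prob_n\big(\{x_i,x_i+1\}\text{ is a dimer for every }i\big)=\Pf\big[G(y_i,y_j)\big]_{i,j=1}^{2k},
\end{equation}
where $(y_1,\dots,y_{2k})=(x_1,x_1+1,\dots,x_k,x_k+1)$.
\end{prop}

\begin{rmk*}
Formula \eqref{G} is the solution of a first order difference equation. For $\theta=\frac12$ the equation is
\[
G(x+1,y)-G(x-1,y)=\frac{g(y)}{g(x)}\Big(K(x,y)-\delta_{xy}+c\,v(x)\,(Ru)(y)\Big).
\]
Identities expressing a derivative of a skew kernel as a Christoffel--Darboux kernel plus a term of finite rank are due to Widom \cite{Wi99} and to Adler, Forrester, Nagao and van Moerbeke \cite{AFNM00}. Lattice versions appear in \cite{BS09,FL20}. For planar symplectic ensembles, Byun and Ebke \cite{BE23} obtain scaling limits by passing to the limit in the inhomogeneous term of such an equation and integrating, and we use the same technique. In our setting the integration has to cross the singular points $0$ and $1$, which gives rise to the constants $\tau$ below.
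\end{rmk*}

We now define the limiting objects. Let $\Xin:=(0,1)$, $\Xout:=\R\setminus[0,1]$ and $h(\xi):=|\xi(1-\xi)|^{1/2}$. Three locally constant functions on $\X$ are given by the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&\xi<0&0<\xi<1&\xi>1\\ \hline
e(\xi)&1&-1&1\\
\tau(\xi)&|\cot(\pi b/2)|&1&|\tan(\pi a/2)|\\
\phi_0(\xi)&-|\sin\pi b|/\sin\pi b&1&|\sin\pi a|/\sin\pi a
\end{array}
\]
and we put $\phi(\xi):=\phi_0(\xi)\,|1-\xi|^{\ii\im a}|\xi|^{\ii\im b}$. For $j=0,1$, define a function $B_j$ and a tempered distribution $F_j$ by
\begin{equation}\label{BF}
B_j(\xi):=\xi^{a+\bar b+j}(1-\xi)^{\bar a+b+j}\,\one_{(0,1)}(\xi),\qquad
\widehat F_j(t):=(\ii t)^{a+j}(-\ii t)^{b}\,\widehat B_j(t).
\end{equation}
Here $\widehat B(t)=\int B(\xi)\exp(-\ii t\xi)\,d\xi$, and all powers are principal. We shall see that
\begin{equation}\label{Pj}
P_j(\xi):=\frac{(-1)^{j+1}A}{\Gamma(a+b+j+1)}\,\phi(\xi)F_j(\xi),\qquad A:=\Big|\frac{\Gamma(a+b+2)}{\Gamma(a+\bar b+1)}\Big|,
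\end{equation}
is a smooth real function on $\X$. Its hypergeometric form is given in \eqref{Euler} below. Set
\[
\cN(\xi,\eta):=\frac{P_0(\xi)P_1(\eta)-P_1(\xi)P_0(\eta)}{2(s+1)(\xi-\eta)},
\]
extended to the diagonal by continuity. Let $\cE$ be the antisymmetric kernel with
\[
\cE(\xi,\eta):=\frac{e(\xi)\,\tau(\xi)}{4\,\tau(\eta)}\qquad(\xi>\eta),
\]
and define
\begin{equation}\label{QJ}
Q_j(\xi):=\int_\R\cE(\xi,\zeta)\frac{P_j(\zeta)}{h(\zeta)}\,d\zeta,\qquad
\cJ(\xi,\eta):=h(\eta)\int_\R\cE(\xi,\zeta)\frac{\cN(\zeta,\eta)}{h(\zeta)}\,d\zeta .
\end{equation}
These integrals converge absolutely by Proposition~\ref{Prop_asymp}.

\begin{thm}\label{Thm_main}
Let $\theta\in\{\frac12,2\}$, and let $z,w\in\C$ be non-degenerate with $\re(z+w)>-\frac12$. Under $\mu_{z,w}$, the configuration \eqref{conf} has the correlation functions
\begin{equation}\label{rho}
\rho_k(\xi_1,\dots,\xi_k)=2^{\#\{i\,:\,\xi_i\in\mathfrak M\}}\,
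\Pf\bigg[\begin{pmatrix}\kappa(\xi_i,\xi_j)&\pa_2\kappa(\xi_i,\xi_j)\\ \pa_1\kappa(\xi_i,\xi_j)&\pa_1\pa_2\kappa(\xi_i,\xi_j)\end{pmatrix}\bigg]_{i,j=1}^k,
\end{equation}
and these determine its law. The set $\mathfrak M$ and the antisymmetric kernel $\kappa$ are as follows.
\begin{itemize}
\item \textbf{\textup{(The space $U(\infty)/O(\infty)$)}} For $\theta=\frac12$, we have $\mathfrak M=\Xout$ and
\begin{equation}\label{kappaO}
\kappa(\xi,\eta)=\cE(\xi,\eta)\one_{\mathfrak M}(\eta)-\cJ(\xi,\eta)-Q_0(\xi)Q_1(\eta).
\end{equation}
\item \textbf{\textup{(The space $U(2\infty)/Sp(\infty)$)}} For $\theta=2$, we have $\mathfrak M=\Xin$ and
\begin{equation}\label{kappaSp}
\begin{split}
\kappa(\xi,\eta)&=-\cE(\xi,\eta)\one_{\mathfrak M}(\eta)-\cJ(\xi,\eta)-Q_1(\xi)Q_0(\eta)\\
&\quad+c_*\big[(hP_0)(\xi)\,Q_0(\eta)-Q_0(\xi)\,(hP_0)(\eta)\big],\qquad c_*:=\frac{2s+1}{|a+b+1|^2}.
\end{split}
\end{equation}
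\end{itemize}
In both cases the first term of $\kappa$ is locally constant off the diagonal, and the other terms are smooth on $\X^2$. The derivatives in \eqref{rho} are those of the smooth part.
\end{thm}

On $\mathfrak M$ the kernel contains the term $\frac14\operatorname{sgn}(\xi-\eta)$ familiar from orthogonal ensembles. On $\X\setminus\mathfrak M$ it is smooth, as for symplectic ensembles. Each of the two processes thus combines both symmetry types.

As in \cite{BO05}, the configuration \eqref{conf} does not record $\gamma^\pm$, nor which points of $\Xin$ come from $\beta^+$ and which from $\beta^-$. We do not treat degenerate parameters, or the complementary series in which $\bar z,\bar w$ are replaced by independent real parameters.

\begin{rmk*}
The multiplier in \eqref{BF} is the Fourier transform of a homogeneous distribution. Writing this distribution out gives
\begin{equation}\label{Euler}
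P_j(\xi)=\frac{A\,\phi(\xi)}{\pi}\int_0^1B_j(\eta)\Big[\sin(\pi a)\,(\xi-\eta)_+^{-a-b-j-1}+(-1)^j\sin(\pi b)\,(\eta-\xi)_+^{-a-b-j-1}\Big]d\eta .
\end{equation}
For $\xi\in\Xin$ one takes the finite part, and a limit in the parameters if $a+b\in\Z$. Both terms are Euler integrals. For instance, if $\xi>1$ then
\begin{align*}
P_j(\xi)&=\frac{A\,|\sin\pi a|}{\pi}\,\frac{|\Gamma(a+\bar b+j+1)|^2}{\Gamma(2s+2j+2)}\,\xi^{-s-j-1}\Big(1-\frac1\xi\Big)^{\ii\im a}\\
&\quad\times{}_2F_1\Big(a+b+j+1,\,a+\bar b+j+1;\,2s+2j+2;\,\frac1\xi\Big).
\end{align*}
Up to signs and a translation, $\cN$ is the hypergeometric kernel of \cite{BO05} with parameters $(a+1,b)$. The proofs use only the definition \eqref{Pj}.
\end{rmk*}

The case $k=1$ of Theorem~\ref{Thm_main} gives the density of the spectral parameters. With all functions evaluated at $\xi$, it is
\[
\rho_1=2^{\one_{\mathfrak M}}\,\frac e2\times
\begin{cases}\cN(\xi,\xi)+P_0Q_1/h&\text{if }\theta=\frac12,\smallskip\\
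\cN(\xi,\xi)+P_1Q_0/h+c_*\big(P_0^2-2e\,(hP_0)'Q_0\big)&\text{if }\theta=2.\end{cases}
\]
As a check on the constants, let $\theta=2$ and $(z,w)\to(1,0)$. On $\Xin$, with $1-2\xi=\cos\vartheta$, one finds $P_0\to-2\cos\vartheta$, $P_1\to3\cos^2\vartheta-1$ and $Q_0\to\sin\vartheta-2/\pi$. Hence $\rho_1\to1/(\pi h)$. This agrees with \eqref{zw} at $(z,w)=(1,0)$, where $\lambda$ is a single column whose length has the discrete arcsine law.

\subsection*{Organisation of the paper}
In Section~\ref{sec:finite} we prove Proposition~\ref{Prop_finite} and extend it to monomers. Section~\ref{sec:asymp} contains the limit transition and the proof of Theorem~\ref{Thm_main}. A convolution estimate needed there is proved in Appendix~\ref{app}.

\section{A difference equation for the skew kernel}\label{sec:finite}

In this section $M$ is fixed. We write $\langle f,f'\rangle=\sum_xf(x)f'(x)$ whenever the sum converges absolutely.

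\subsection{The difference operator}
Let $\cV$ and $\cV_0$ consist of the functions $\sqrt W p$, with $p$ a real polynomial of degree at most $M-1$ and $M-2$ respectively. Elements of $\cV$ are $O(|x|^{-s-1})$, elements of $\cV_0$ are $O(|x|^{-s-2})$, and $g(x)\asymp1+|x|$. As $s>-1$, the pairing of $\cV$ with $\cV_0$ is defined, and $f/g$ is summable for $f\in\cV$. In particular, $K$ and $R$ can be applied to $\cV$, and $Kv=0$.

Put $Df(x):=f(x+1)-f(x-1)$ and $T:=gDg$. Telescoping shows that $DE\psi=\psi$ for summable $\psi$, and that $ED\psi=\psi$ if $D\psi$ is summable and $\psi$ vanishes at $\pm\infty$.

\begin{lem}\label{Lem_T}
The operator $T$ maps $\cV_0$ into $\cV$. For $f,f'\in\cV_0$,
\begin{equation}\label{Tf}
Tf=KTf-c\,\langle u,f\rangle\,v,\qquad RTf=f,\qquad\langle f,Tf'\rangle=-\langle Tf,f'\rangle .
\end{equation}
Moreover, $q:=Rv$ belongs to $\cV_0$, and
\begin{equation}\label{q}
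Tq=v,\qquad c\,\langle u,q\rangle=-1,\qquad T\cV_0=\{f\in\cV:\langle q,f\rangle=0\}.
\end{equation}
\end{lem}

\begin{proof}
From \eqref{Wg} we get $g(x)g(x+1)=|a+M-1-x|\,|b+1+x|$. Hence
\[
T(\sqrt Wp)(x)=\sqrt{W(x)}\,\Big(|a+M-1-x|^2\,p(x+1)-|b+x|^2\,p(x-1)\Big).
\]
If $p$ is monic of degree $m\le M-2$, the bracket is a polynomial of degree $m+1$ with leading coefficient $-2(s+M-1-m)$. For $m=M-2$ this coefficient is $-2(s+1)$, which gives the first identity in \eqref{Tf}. The second holds because $gf$ vanishes at $\pm\infty$. The third is a summation by parts, with boundary terms $O(|x|^{-2s-2})$.

Thus $KT$ is an antisymmetric operator on $\cV_0$, whose dimension $M-1$ is odd. It has a null vector $q\ne0$, and $Tq=-c\langle u,q\rangle v$. Since $RTq=q$, we have $Tq\neq0$, so we can normalise $q$ by $Tq=v$. Then $q=Rv$ and $c\langle u,q\rangle=-1$. Finally, $\langle q,Tf\rangle=-\langle v,f\rangle=0$ for $f\in\cV_0$, and the two spaces in the last identity of \eqref{q} both have dimension $M-1$.
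\end{proof}

By \eqref{Tf}, the kernel
\begin{equation}\label{Bker}
\mathsf B:=TK+c\,u\otimes v=KTK+c\,(u\otimes v-v\otimes u)
\end{equation}
is an antisymmetric element of $\cV\otimes\cV$.

\subsection{Inversion of the skew forms}
We recall a standard expansion, see e.g.\ \cite{Ra00}. If $\mathsf A$ is an invertible antisymmetric matrix and $r_1,\dots,r_{2k}$ are column vectors, then
\begin{equation}\label{Wick}
[t_1\cdots t_k]\ \frac{\Pf\big(\mathsf A+\sum_it_i(r_{2i-1}r_{2i}^\top-r_{2i}r_{2i-1}^\top)\big)}{\Pf\mathsf A}
=\Pf\big[-r_i^\top\mathsf A^{-1}r_j\big]_{i,j=1}^{2k}.
\end{equation}
The quotient is affine in each $t_i$, and $[t_1\cdots t_k]$ extracts a coefficient.

\begin{proof}[Proof of Proposition~\ref{Prop_finite}]
Let $\mathbf f(x)$ be the column vector with entries $\mathbf f_i(x)=\sqrt{W(x)}\,x^{i-1}$, $1\le i\le M$.

\emph{The case $\theta=2$.} The dimers are $\{l_i,l_i+1\}$, and the first product in \eqref{zw} is the Vandermonde determinant of their $M$ sites. Also,
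\[
g(x)g(x+1)\sqrt{W(x)W(x+1)}=|\Gamma(a+M-1-x)\Gamma(b+1+x)|^{-2}.
\]
Therefore $\Prob_n(\lambda)$ is proportional to $\det[g(x)\mathbf f(x)]_{x\in X(\lambda)}$. Consider the skew form
\[
[f,f']:=\sum_xg(x)g(x+1)\big(f(x)f'(x+1)-f(x+1)f'(x)\big)
\]
on $\cV$. Its summand is $O(|x|^{-2s-2})$, which is summable since $s>-\frac12$. By de Bruijn's formula \cite{dB55}, the partition function is $\Pf\mathsf A$, where $\mathsf A_{ij}=[\mathbf f_i,\mathbf f_j]$. Giving the dimer $\{x,x+1\}$ an extra weight $1+t_x$ multiplies the corresponding summand by $1+t_x$. So \eqref{Wick} yields \eqref{dimers} with the antisymmetric kernel $-gCg$, where $C(x,y)=\mathbf f(x)^\top\mathsf A^{-1}\mathbf f(y)$. This $C$ is characterised by
\begin{equation}\label{char}
C(\cdot,y)\in\cV,\qquad[f,C(\cdot,y)]=f(y)\quad(f\in\cV).
\end{equation}

We verify \eqref{char} for the bracket in \eqref{G}. Let $C_0:=RK+c\,Ru\otimes q$. By \eqref{q}, the function $K(\cdot,y)+c\,q(y)u$ is orthogonal to $q$, so it lies in $T\cV_0$. Hence $C_0(\cdot,y)\in\cV_0$ and $TC_0=K+c\,u\otimes q$. For $f\in\cV$ and $f'\in\cV_0$, summation by parts gives $[f,f']=\langle f,Tf'\rangle$, the boundary terms being $O(|x|^{-2s-1})$. It follows that
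\begin{gather*}
[f,C_0(\cdot,y)]=Kf(y)+c\,\langle u,f\rangle\,q(y),\qquad[f,q]=\langle f,v\rangle,\\
[f,v]=-[v,Kf]=-\langle v,TKf\rangle=c\,\langle u,f\rangle\,\|v\|^2 .
\end{gather*}
For $C=C_0+\|v\|^{-2}(q\otimes v-v\otimes q)$ we obtain $[f,C(\cdot,y)]=Kf(y)+\|v\|^{-2}\langle f,v\rangle v(y)=f(y)$, as required.

\emph{The case $\theta=\frac12$.} The monomers are the sites $2l_i$, and the first product in \eqref{zw} is proportional to their Vandermonde determinant. By the duplication formula,
\[
\sqrt{W(x)}/g(x)=\mathrm{const}\cdot\big|\Gamma(\tfrac{a+M+1-x}2)\Gamma(\tfrac{b+2+x}2)\big|^{-2}.
\]
So $\Prob_n(\lambda)$ is proportional to $\det[\mathbf f(x)/g(x)]_{x\in X(\lambda)}$.

Condition on $X(\lambda)\subset J:=\{-2L,\dots,2L+1\}$. Such signatures correspond to the tilings of $J$ with exactly $M$ monomers. The restrictions $D_J$ and $E_J$ are inverse to each other. Let $\mathsf F$ have the rows $\mathbf f(x)^\top/g(x)$, $x\in J$, and put
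\[
\mathsf A:=\begin{pmatrix}D_J&\mathsf F\\-\mathsf F^\top&0\end{pmatrix}.
\]
In the expansion of $\Pf\mathsf A$, each tiling contributes the above determinant. The sign is the same for all tilings, since dimers occupy adjacent indices. By \eqref{Wick}, the conditioned measure satisfies \eqref{dimers} with the upper left block of $-\mathsf A^{-1}$, which is
\[
E_J\mathsf F\,(\mathsf F^\top E_J\mathsf F)^{-1}\,\mathsf F^\top E_J-E_J .
\]
As $L\to\infty$, the matrix $\mathsf F^\top E_J\mathsf F$ tends to $\mathsf A_\infty:=[\langle\mathbf f_i,R\mathbf f_j\rangle]$.

We claim that $\mathsf BRf=f$ for all $f\in\cV$. By \eqref{Tf} and \eqref{Bker}, $R\mathsf B=K+c\,Ru\otimes v$. Transposing gives
\[
\mathsf BR=K+c\,v\otimes Ru .
\]
For $f=u$ the claim follows from $\langle Ru,u\rangle=0$. For $f=Tf'$ with $f'\in\cV_0$ it follows from $\langle Ru,Tf'\rangle=-\langle u,f'\rangle$ and \eqref{Tf}. These functions span $\cV$ by \eqref{q}, so the claim holds.

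The claim says that $\mathsf A_\infty$ is invertible and that $\mathsf B(x,y)=\mathbf f(x)^\top\mathsf A_\infty^{-1}\mathbf f(y)$. Letting $L\to\infty$, we get \eqref{dimers} with the antisymmetric kernel $g(R\mathsf BR-R)g$. This is \eqref{G}.
\end{proof}

\subsection{Monomers}
Let $D_1$ and $D_2$ denote $D$ acting on the first and second variable of a kernel, so that $D_1G=DG$ and $D_2G=-GD$. For each $x\in\Z$ introduce a symbol $x^*$, and extend $G$ antisymmetrically by
\begin{equation}\label{star}
G(x,y^*):=\delta_{xy}-D_2G(x,y),\qquad G(x^*,y^*):=D_1D_2G(x,y)-D(x,y).
\end{equation}

\begin{lem}\label{Lem_monomer}
Let $x_1,\dots,x_k$ be distinct, and let $y_1,\dots,y_m$ be distinct. The probability that all $\{x_i,x_i+1\}$ are dimers and all $\{y_j\}$ are monomers is the Pfaffian of $G$ on the list
\[
(x_1,x_1+1,\dots,x_k,x_k+1,\ y_1,y_1^*,\dots,y_m,y_m^*).
\]
\end{lem}

\begin{proof}
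Take an interval $J\subset\Z$ of even cardinality that contains these sites and their neighbours, and restrict all matrices to $J$. The dimers inside $J$ form a matching of $J$. For an arbitrary antisymmetric matrix $G$, formula \eqref{dimers} and M\"obius inversion define a signed measure on matchings, which is polynomial in $G$. The assertion is thus a polynomial identity in $G$. We may therefore assume that $G$ and $\mathsf N:=-G^{-1}-D$ are invertible.

Let $D_t$ be the antisymmetric tridiagonal matrix with $D_t(x,x+1)=1+t_x$. By \eqref{Wick}, the mean of $\prod(1+t_x)$, taken over the dimers $\{x,x+1\}$, is $\Pf(D_t+\mathsf N)/\Pf(D+\mathsf N)$. Now give each unmatched site $y$ the weight $1+t^*_y$, and let $\Lambda=\operatorname{diag}(1+t_y^*)$. This amounts to replacing $D_t$ by $\Lambda^{-1}D_t\Lambda^{-1}$ and multiplying by $\det\Lambda$. The joint generating function is therefore
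\[
\frac{\Pf(D_t+\Lambda\mathsf N\Lambda)}{\Pf(D+\mathsf N)}
=\Pf\begin{pmatrix}D_t&\Lambda\\-\Lambda&\mathsf N^{-1}\end{pmatrix}\Big/\Pf\begin{pmatrix}D&1\\-1&\mathsf N^{-1}\end{pmatrix}.
\]
Using $1+DG=-\mathsf NG$, one checks that
\[
-\begin{pmatrix}D&1\\-1&\mathsf N^{-1}\end{pmatrix}^{-1}=\begin{pmatrix}G&1+GD\\-1-DG&-DGD-D\end{pmatrix}.
\]
The right-hand side is the extension \eqref{star}. A second application of \eqref{Wick} proves the lemma.
\end{proof}

\section{Asymptotic analysis of the kernels}\label{sec:asymp}

We now let $M\to\infty$ through even integers, and write $\xi=x/M$ and $\eta=y/M$. Unless stated otherwise, error terms are uniform for $\xi,\eta$ in compact subsets of $\X$. Constants do not depend on $M$. The argument has three steps.
\begin{itemize}
\item We write $u$ and $v$ as convolutions. This gives their limits, together with bounds on all of $\Z$ (Proposition~\ref{Prop_asymp}).
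\item We deduce the limit of $K$. On the diagonal we use the identity $K^2=K$ (Lemma~\ref{Lem_K}).
\item We insert these limits into \eqref{G}. The result depends on the parities of the sites (Lemma~\ref{Lem_entries}), and this dependence averages out in the Pfaffian.
\end{itemize}

\subsection{Asymptotics of the polynomials}
Limits of the Askey--Lesky polynomials away from the points $0$ and $1$ were found in \cite{BO05}. We also need estimates near these points and at infinity, so we give a separate derivation. We use Dougall's formula \cite[Section 2.8]{AAR}:
\begin{multline}\label{Dougall}
\sum_{x\in\Z}\frac1{\Gamma(a_1-x)\Gamma(a_2-x)\Gamma(b_1+x)\Gamma(b_2+x)}\\
=\frac{\Gamma(a_1+a_2+b_1+b_2-3)}{\prod_{i,j=1}^2\Gamma(a_i+b_j-1)},\qquad\re(a_1+a_2+b_1+b_2)>3 .
\end{multline}

For $j\in\{0,1\}$ and $m=M-1-j$, define
\begin{align}
\sfb_j(l)&:=\frac{\Gamma(a+\bar b+j+1+l)}{l!}\,\frac{\Gamma(\bar a+b+j+1+m-l)}{(m-l)!}\qquad(0\le l\le m),\notag\\
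\sfk_j(x)&:=\frac{(-1)^x\,\Gamma(a+b+j+1)}{\Gamma(a+j+1-x)\Gamma(b+1+x)}
=\frac1{2\pi}\int_{-\pi}^\pi(1-\mathrm e^{-\ii t})^{a+j}(1-\mathrm e^{\ii t})^b\,\mathrm e^{\ii xt}\,dt,\label{kj}
\end{align}
and put $\sfb_j(l)=0$ for other $l$. The last equality is Cauchy's beta integral. By the Chu--Vandermonde identity,
\[
\ell_j:=\sum_l\sfb_j(l)=\frac{|\Gamma(a+\bar b+j+1)|^2\,\Gamma(2s+j+1+M)}{\Gamma(2s+2j+2)\,m!}.
\]

\begin{lem}\label{Lem_poly}
For $m=M-1-j$ and $x\in\Z$,
\begin{equation}\label{poly}
\fp_m(x)=(-1)^{m+x}\,\frac{\Gamma(a+M-x)\Gamma(b+1+x)}{\ell_j\,\Gamma(a+b+j+1)}\,(\sfk_j*\sfb_j)(x).
\end{equation}
If $s+j>-\frac12$, then $\|\sqrt W\fp_m\|^2=\Gamma(2s+2j+1)/\big(\ell_j\,|\Gamma(a+b+j+1)|^2\big)$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{poly} equals
\[
p(x):=\frac{(-1)^m}{\ell_j}\sum_{l=0}^m(-1)^l\,\sfb_j(l)\,\frac{\Gamma(a+M-x)}{\Gamma(a+M-x-(m-l))}\,\frac{\Gamma(b+1+x)}{\Gamma(b+1+x-l)},
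\]
which is a monic polynomial of degree $m$. Pair it with the monic polynomial $r_i(x)=\Gamma(\bar b+1+x)/\Gamma(\bar b+1+x-i)$ of degree $i$. If $i<2s+M+j$, we can apply \eqref{Dougall} to each term and obtain
\[
\sum_xWp\,r_i=\frac{(-1)^m\,\Gamma(2s+M+j-i)}{\ell_j\,\Gamma(a+b+j+1)\Gamma(\bar a+\bar b+M-i)}
\sum_{l=0}^m\frac{(-1)^l}{l!\,(m-l)!}\,\frac{\Gamma(a+\bar b+j+1+l)}{\Gamma(a+\bar b+j+1+l-i)}.
\]
The last quotient is a monic polynomial of degree $i$ in $l$. The sum over $l$ is therefore $0$ for $i<m$ and $(-1)^m$ for $i=m$. The condition on $i$ holds for all $i<m$, and also for $i=m$ if $s+j>-\frac12$.
\end{proof}

We normalise the two polynomials by
\[
f_j:=A\,\ell_j\,M^{-s-j}\sqrt W\,\fp_{M-1-j}.
\]
Let $c_M:=M^{2s+1}\Gamma(M)/\Gamma(M+2s+1)$, so that $c_M\to1$. Lemma~\ref{Lem_poly} gives
\begin{equation}\label{norm}
c\,u\otimes v=c_M\,f_1\otimes f_0,\qquad\frac{v\otimes v}{\|v\|^2}=\frac{c_Mc_*}{M}\,f_0\otimes f_0,
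\end{equation}
the second identity being for $s>-\frac12$. The Christoffel--Darboux formula becomes
\begin{equation}\label{CD}
K(x,y)=c_M\,\frac{f_0(x)f_1(y)-f_1(x)f_0(y)}{2(s+1)(x-y)}\qquad(x\neq y).
\end{equation}

Let $\Delta\psi(x)=\psi(x+1)-\psi(x)$. We say that functions $\psi_M$ on $\Z$ converge \emph{smoothly} to $\psi\in C^\infty(\X)$ if $(M\Delta)^r\psi_M(x)=\psi^{(r)}(\xi)+o(1)$ for every $r\ge0$. This property is preserved under products. Put
\[
\epsilon(x):=e(\xi)^x,\qquad\tau_M(x):=\tau(\xi)^{(-1)^x},\qquad d(x):=1+\min(|x|,|x-M|),
\]
with $\epsilon=\tau_M=1$ at $x=0$ and $x=M$.

\begin{prop}\label{Prop_asymp}
The following hold for $j=0,1$.
\begin{itemize}
\item \textbf{\textup{(Limits)}} We have $\epsilon f_j\to P_j$ and $h_M:=g/(M\tau_M)\to h$ smoothly.
\item \textbf{\textup{(Bounds)}} For all $x\in\Z$, we have $g(x)^2\asymp d(x)\,(M+d(x))$ and
\[
|f_j(x)|\le C\begin{cases}\log(4M/d(x))&\text{if }d(x)\le2M,\\(d(x)/M)^{-s-j-1}&\text{if }d(x)\ge2M.\end{cases}
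\]
\end{itemize}
\end{prop}

\begin{proof}
The function $g/2$ is the product of $|\Gamma(y+\frac12)/\Gamma(y)|$ over $y=\frac{a+M-x}2$ and $y=\frac{b+1+x}2$. When $\re y$ is negative we use
\[
\Gamma(y+\tfrac12)/\Gamma(y)=\tan(\pi y)\,\Gamma(1-y)/\Gamma(\tfrac12-y).
\]
For $\xi\in\Xout$ the resulting factor $|\tan\pi y|$ is $\tau_M(x)$, because $M$ is even. No zeros or poles occur, as $a,b\notin\Z$. Both statements about $g$ now follow from Stirling's formula, which may be differentiated.

By \eqref{poly},
\[
f_j(x)=\frac{(-1)^{j+1}A}{\Gamma(a+b+j+1)}\;\phi_M(x)\;M^{\ii\im(a+b)-s-j}(\sfk_j*\sfb_j)(x),
\]
where
\[
\phi_M(x):=(-1)^xM^{-\ii\im(a+b)}\,\frac{\Gamma(a+M-x)\Gamma(b+1+x)}{|\Gamma(a+M-x)\Gamma(b+1+x)|}.
\]
We have $|\phi_M|=1$. The reflection formula and Stirling's formula show that $\epsilon\phi_M\to\phi$ smoothly. The statements about $f_j$ are then consequences of Lemma~\ref{Lem_conv}.
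\end{proof}

In particular, $P_j$ is real, grows at most logarithmically at $0$ and $1$, and is $O(|\xi|^{-s-j-1})$ at infinity. So the integrals \eqref{QJ} converge absolutely and define smooth functions. We also note that, if $\eta$ is in a compact subset of $\X$ and $l/M$ is outside a fixed neighbourhood of that set, then \eqref{CD} gives
\begin{equation}\label{Ktail}
|K(l,y)|\le C\,\frac{|f_0(l)|+|f_1(l)|}{M+|l|}.
\end{equation}

\subsection{The Christoffel--Darboux kernel}
Let $I:=\{0,\dots,M-1\}$, and set
\[
N(x,y):=K(x,y)-\delta_{xy}\one_I(x),\qquad N_M(x,y):=M\,\epsilon(x)\epsilon(y)\,N(x,y).
\]

\begin{lem}\label{Lem_K}
For all $x,y$, including $x=y$,
\[
N_M(x,y)=\cN(\xi,\eta)+o(1),\qquad MD_2N_M(x,y)=2\,\pa_2\cN(\xi,\eta)+o(1)+o(M)\one_{|x-y|=1}.
\]
\end{lem}

\begin{proof}
Write $\tilde f_j=\epsilon f_j$, and denote divided differences by square brackets. For $x\ne y$, \eqref{CD} reads
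\[
N_M(x,y)=\frac{c_M\,M}{2(s+1)}\Big(\tilde f_0[x,y]\,\tilde f_1(y)-\tilde f_1[x,y]\,\tilde f_0(y)\Big).
\]
A divided difference of order $r$ at distinct integers is a convex combination of values of $\Delta^r/r!$ between the nodes. If the nodes lie in one component of $M\X$, replacing $\tilde f_j$ by $P_j(\cdot/M)$ therefore changes it by $o(M^{-r})$. Taking $r=1,2$, we obtain the first assertion for $x\ne y$ and the second for $|x-y|\ne1$. If $\xi$ and $\eta$ lie in different components, both assertions are immediate from \eqref{CD}. For $|x-y|=1$ the second assertion follows from the first. It remains to prove the first on the diagonal.

Let $\Pi(\xi):=\int\cN(\xi,\zeta)^2\,d\zeta$. Evaluate $K^2=K$ at $(x,x)$ and at $(x,x+1)$, and move the terms containing diagonal entries to one side. What is left are Riemann sums, whose tails are controlled by \eqref{Ktail} and Proposition~\ref{Prop_asymp}. Since $0\le K(x,x)\le1$, we get
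\begin{align}
MK(x,x)\big(1-K(x,x)\big)&=\Pi(\xi)+o(1),\label{proj1}\\
\big(1-K(x,x)-K(x+1,x+1)\big)\,\cN(\xi,\xi)&=\Pi(\xi)+o(1).\label{proj2}
\end{align}
By \eqref{proj1}, $K(x,x)=\iota(x)+O(1/M)$ with $\iota(x)\in\{0,1\}$.

The antisymmetry of \eqref{Bker} and \eqref{norm} give $TK(x,x+1)+TK(x+1,x)=O(1)$. The relevant entries of $T$ have size $\asymp M^2$, and the off-diagonal entries of $K$ are $O(1/M)$. Hence $K(x+1,x+1)-K(x,x)=O(1/M)$. So, for large $M$, the value $\iota(x)$ is constant as $\xi$ ranges over any given compact interval in $\X$.

On an interval of length at least $2$ in $\Xout$ this constant is $0$, since $\operatorname{tr}K=M-1$. On an interval in $\Xin$ containing $\frac12$ it is $1$. Indeed, $\sqrt W\in\cV_0$, so \eqref{Dougall} and Stirling's formula give
\[
K(\tfrac M2,\tfrac M2)\ge\frac{W(M/2)}{\sum_xW(x)}
=\frac{|\Gamma(a+b+M)\Gamma(a+\bar b+M)|^2}{\Gamma(2s+2M-1)\,|\Gamma(a+\frac M2)\Gamma(b+1+\frac M2)|^2}\asymp M^{-1/2}.
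\]
Thus $N(x,x)=O(1/M)$. Now \eqref{proj1} becomes $e(\xi)N_M(x,x)=\Pi(\xi)+o(1)$, while \eqref{proj2} becomes $e(\xi)\cN(\xi,\xi)=\Pi(\xi)+o(1)$. Comparing the two finishes the proof.
\end{proof}

\subsection{Summation across the singular points}
Let $\varsigma=1$ and $\mathsf m=\one_I$ if $\theta=2$, and let $\varsigma=-1$ and $\mathsf m=1-\one_I$ if $\theta=\frac12$. Then $\mathsf m(x)=\one_{\mathfrak M}(\xi)$ for $\xi\in\X$. With $U_j:=E(f_j/g)$, formulas \eqref{G} and \eqref{norm} give
\begin{equation}\label{GH}
\varsigma G(x,y)=-\varsigma E(x,y)\,\mathsf m(y)+H(x,y),
\end{equation}
where
\[
H:=-Eg^{-1}Ng-c_M\begin{cases}U_0\otimes U_1&\text{if }\theta=\frac12,\smallskip\\
U_1\otimes U_0-\frac{c_*}M\,(gf_0\otimes U_0-U_0\otimes gf_0)&\text{if }\theta=2.\end{cases}
\]
We put $S:=D_1H$ and $\varpi:=\epsilon/\tau_M$.

If $x$ and $y$ have parities $p$ and $p'$, then
\begin{equation}\label{Epp}
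\varpi(x)E(x,y)\varpi(y)=\cE^{pp'}(\xi,\eta):=4\,\cE(\xi,\eta)\times\begin{cases}\one_{\xi>\eta}&p\text{ odd},\ p'\text{ even},\\\one_{\xi<\eta}&p\text{ even},\ p'\text{ odd},\\0&p=p'.\end{cases}
\end{equation}
Let $\cE^p$ be the average of $\cE^{pp'}$ over $p'$. The average of $\cE^p$ over $p$ is $\cE$. Define $\kappa^{pp'}$ by \eqref{kappaO} or \eqref{kappaSp} with the following changes: in the first term $\cE$ is replaced by $\cE^{pp'}$, and inside the integrals \eqref{QJ} the kernels $\cE(\xi,\cdot)$ and $\cE(\eta,\cdot)$ are replaced by $\cE^p(\xi,\cdot)$ and $\cE^{p'}(\eta,\cdot)$. Then $\kappa$ is the average of the four kernels $\kappa^{pp'}$.

\begin{lem}\label{Lem_entries}
For $x$ and $y$ of parities $p$ and $p'$,
\begin{align*}
\varpi(x)\varpi(y)\,\varsigma G(x,y)&=\kappa^{pp'}(\xi,\eta)+o(1),\\
\frac{M\varpi(y)}{\varpi(x)}\,S(x,y)&=2e(\xi)\,\pa_1\kappa^{pp'}(\xi,\eta)+o(1),\\
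\frac{M^2}{\varpi(x)\varpi(y)}\,D_2S(x,y)&=4e(\xi)e(\eta)\,\pa_1\pa_2\kappa^{pp'}(\xi,\eta)+o(1)+o(M)\one_{|x-y|=1}.
\end{align*}
The function $\pa_1\kappa^{pp'}$ does not depend on $p$, and $\pa_1\pa_2\kappa^{pp'}$ depends on neither $p$ nor $p'$.
\end{lem}

\begin{proof}
By Proposition~\ref{Prop_asymp}, for small $\delta>0$ and uniformly in $M$,
\[
\sum_{l:\ d(l)/M\notin[\delta,1/\delta]}\frac{|f_0(l)|+|f_1(l)|}{g(l)}=O\big(\delta^{1/2}\log(1/\delta)+\delta^{s+1}\big).
\]
Together with \eqref{Ktail}, this controls the tails of the sums defining $U_j$ and $Eg^{-1}Ng$. For the remaining $l$, with $\zeta=l/M$, Proposition~\ref{Prop_asymp} and Lemma~\ref{Lem_K} give
\begin{equation}\label{summands}
\frac{f_j(l)}{g(l)}=\frac{\varpi(l)}M\Big(\frac{P_j(\zeta)}{h(\zeta)}+o(1)\Big),\qquad
\varpi(y)\frac{N(l,y)g(y)}{g(l)}=\frac{\varpi(l)}M\,\frac{N_M(l,y)\,h_M(y)}{h_M(l)},
\end{equation}
with $N_M(l,y)=\cN(\zeta,\eta)+o(1)$. We use \eqref{Epp} and take Riemann sums over even and odd $l$ separately. This shows that $\varpi(x)U_j(x)$ and $\varpi(x)\varpi(y)(Eg^{-1}Ng)(x,y)$ converge to the integrals \eqref{QJ} with $\cE^p$ in place of $\cE$. Also, $\varpi gf_0/M\to hP_0$ smoothly. The first formula follows.

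We next check that $(M/\varpi)D$ turns into $2e\,\pa$ on each factor of $H$. For a factor of the form $E\psi_M$, this follows from $DE\psi_M=\psi_M$, from \eqref{summands}, and from
\begin{equation}\label{dE}
\frac{d}{d\xi}\int\cE^p(\xi,\zeta)\psi(\zeta)\,d\zeta=\frac{e(\xi)}2\,\psi(\xi),
\end{equation}
which holds for both parities $p$. For the other factors, the relation $1/\varpi(x\pm1)=e(\xi)\varpi(x)$ gives
\[
(M/\varpi)\,D\psi_M=e\,MD(\varpi\psi_M).
\]
We apply this to $gf_0/M$, using smooth convergence, and to $y\mapsto N(x,y)g(y)$, using Lemma~\ref{Lem_K}. This proves the second and third formulas. The last statement follows from \eqref{dE}.
\end{proof}

Since $G$ is antisymmetric, the lemma shows that $\kappa$ is antisymmetric. Hence $\pa_2\kappa(\xi,\eta)=-\pa_1\kappa(\eta,\xi)$.

\subsection{Proof of the main theorem}
For a signature $\lambda$, let $\lambda^+$ and $\lambda^-$ be the partitions formed by its positive parts and by the absolute values of its negative parts. A prime denotes the conjugate partition. We use the following part of \cite[Theorem 1.1]{OO98}. Suppose that $\lambda(n)$ has length $n$ and that, for each $k$, the functions $\Phi_{\lambda(n)}(u_1,\dots,u_k,1,\dots,1)$ converge uniformly on the torus $\mathbb T^k$. Then the limit is $\Phi^\omega$ for some $\omega$, and
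\begin{equation}\label{VK}
\lambda^\pm_i(n)/n\to\alpha_i^\pm,\qquad(\lambda^\pm(n))'_i/n\to\beta_i^\pm\qquad(i\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
\emph{Step 1: approximation of the process.} The branching coefficients of the functions $\Phi_\lambda$ are non-negative and sum to one, see \cite[Section 1.3]{OO98}. By consistency of the measures \eqref{zw}, they are the backward transition probabilities of a Markov chain $(\lambda(n))_{n\ge1}$ with marginals $\Prob_n$. For each $k$, the functions $\Phi_{\lambda(n)}(u_1,\dots,u_k,1,\dots,1)$ form a bounded reverse martingale in $C(\mathbb T^k)$, so they converge almost surely. Thus \eqref{VK} holds almost surely for a random $\omega$. Taking expectations shows that $\omega$ has law $\mu_{z,w}$.

Consider the symmetric difference $Y_n$ of $X(\lambda(n))$ and $I$. Its points outside $I$ are
\[
M+\nu_i^+-i\quad(\nu_i^+\ge i),\qquad-1-\nu_i^-+i\quad(\nu^-_i\ge i),
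\]
and its points in $I$ are
\[
M-1-(\nu^+)'_i+i\quad((\nu^+)'_i\ge i),\qquad(\nu^-)'_i-i\quad((\nu^-)'_i\ge i).
\]
Over $\mathfrak M$, the set $Y_n$ consists of the monomers. Over $\X\setminus\mathfrak M$, it consists of the sites covered by dimers. The four sequences above are monotone in $i$, and $\alpha_i^\pm,\beta_i^\pm\to0$. So \eqref{VK} implies that $Y_n/M$ converges vaguely on $\X$ to $\mathcal C(\omega)$, with the points of $\X\setminus\mathfrak M$ counted twice.

Let $\varphi_1,\dots,\varphi_k$ be continuous functions, each with compact support in a single component of $\X$. Call a tile \emph{marked} if it is a monomer over $\mathfrak M$ or a dimer over $\X\setminus\mathfrak M$. For a tile $o$, let $\varphi_i(o)$ be the average of $\varphi_i(x/M)$ over $x\in o$. Put
\[
\Sigma_n:=\sum\varphi_1(o_1)\cdots\varphi_k(o_k),
\]
the sum being over ordered $k$-tuples of distinct marked tiles. Almost surely, $\Sigma_n$ converges to the corresponding sum over distinct points of $\mathcal C(\omega)$. We shall show that
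\begin{equation}\label{goal}
\mathbf E\,\Sigma_n\to\int_{\X^k}\varphi_1(\xi_1)\cdots\varphi_k(\xi_k)\,\rho_k(\xi_1,\dots,\xi_k)\,d\xi_1\cdots d\xi_k,
\end{equation}
with $\rho_k$ given by \eqref{rho}.

\emph{Step 2: an exact formula.} We apply Lemma~\ref{Lem_monomer}. For a dimer variable, we collect the two dimers that contain a given site $x$. By multilinearity, their contributions add up to one Pfaffian, whose two rows for this variable are the row $x$ and the difference of the rows $x+1$ and $x-1$. Repeated dimers may be included in the sum, since their Pfaffian vanishes. For a monomer variable, we change the sign of the row and column $x^*$.

By \eqref{GH} and $DE=1$, for large $M$ and at all sites involved,
\[
\varsigma\big(D_1G(x,y)+\mathsf m(x)\delta_{xy}\big)=S(x,y),\qquad
\varsigma\big(D_1D_2G(x,y)-\mathsf m(x)D(x,y)\big)=D_2S(x,y).
\]
So the terms $\delta_{xy}$ and $D(x,y)$ in \eqref{star} are absorbed, and both kinds of tile lead to the same blocks:
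\begin{equation}\label{exact}
\mathbf E\,\Sigma_n=\sum_{x_1,\dots,x_k\text{ distinct}}\ \prod_{i=1}^k\mathsf w(\xi_i)\varphi_i(\xi_i)\;
\Pf\bigg[\begin{pmatrix}\varsigma G(x_i,x_j)&-S(x_j,x_i)\\S(x_i,x_j)&D_2S(x_i,x_j)\end{pmatrix}\bigg]_{i,j=1}^k.
\end{equation}
Here $\mathsf w=-\varsigma$ on $\mathfrak M$ and $\mathsf w=\varsigma/2$ on $\X\setminus\mathfrak M$. Coinciding dimer sites have been dropped, as they give repeated rows. For both values of $\theta$,
\begin{equation}\label{weights}
2\,e(\xi)\,\mathsf w(\xi)=2^{\one_{\mathfrak M}(\xi)}.
\end{equation}

\emph{Step 3: the limit.} Multiply the first row and column belonging to $x_i$ by $\varpi(x_i)$, and the second by $M/\varpi(x_i)$. This is compensated by a factor $M^{-k}$ in front of the sum, and the new entries are those of Lemma~\ref{Lem_entries}.

Consider a term of the expanded Pfaffian that contains $r\ge1$ of the errors $o(M)\one_{|x_i-x_j|=1}$. Each site has only one second row, so these errors involve $r$ disjoint pairs of sites. There are $O(M^{k-r})$ tuples in which these pairs are adjacent. The total contribution of the term is therefore $o(1)$.

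Now split the sum into the $2^k$ classes given by the parities of $x_1,\dots,x_k$. Each class is a Riemann sum for a bounded, piecewise continuous function. Hence $\mathbf E\,\Sigma_n$ converges to the integral of $\prod_i\mathsf w(\xi_i)\varphi_i(\xi_i)$ against the average of the $2^k$ limiting Pfaffians. By the last statement of Lemma~\ref{Lem_entries}, the parity of $x_i$ affects only the first row and column belonging to $x_i$. Each term of a Pfaffian contains exactly one entry from that row or column. So the average of the Pfaffians is the Pfaffian of the averaged entries. Extracting the factors $2e(\xi_i)$ and using \eqref{weights}, we obtain \eqref{goal}.

Applied with all $k$, \eqref{goal} shows that the number of marked tiles over any compact subset of $\X$ has bounded moments of every order. So $(\Sigma_n)$ is uniformly integrable, and Step 1 identifies $\rho_k$ as the $k$-th correlation function of $\mathcal C(\omega)$. By Hadamard's inequality, $\rho_k\le C^kk^{k/2}$ on compact sets. The counts of points in compact sets thus have exponential moments, and the functions $\rho_k$ determine the law of the process.
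\end{proof}

\appendix

\section{A convolution estimate}\label{app}

Fix $j\in\{0,1\}$, and write $\sigma:=s+j>-1$, $\sfk:=\sfk_j$ and $\sfb:=M^{-\sigma}\sfb_j$.

\begin{lem}\label{Lem_conv}
The distribution $F_j$ is smooth on $\X$, and $M^{\ii\im(a+b)}\,\sfk*\sfb\to F_j$ smoothly. Moreover, $|\sfk*\sfb(x)|\le C\log(4M/d(x))$ if $d(x)\le2M$, and $|\sfk*\sfb(x)|\le C(d(x)/M)^{-\sigma-1}$ if $d(x)\ge2M$.
\end{lem}

\begin{proof}
The $r$-th difference of $\Gamma(\mu+l)/l!$ is a constant multiple of $\Gamma(\mu+l)/(l+r)!$. So the Leibniz rule and Stirling's formula give $|\Delta^r\sfb(l)|\le C_r\,d(l)^{\sigma-r}$ for all $l\in\Z$. As $\sfb$ is supported in $[0,M]$ and $\sigma>-1$, it follows that
\begin{equation}\label{mass}
\sum_{|l-x|\le L}|\sfb(l)|\le C\min(L,M)^{\sigma+1}\qquad\text{whenever }L\ge d(x)/4.
\end{equation}
We also have $|\sfk(x)|\le C(1+|x|)^{-\sigma-1}$. This proves the bound for $d(x)\ge2M$.

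For the other statements we decompose $\sfk$ dyadically in frequency. Choose a smooth function $\chi$, supported in $\frac12\le|t|\le2$, with $\sum_{i\in\Z}\chi(2^it)=1$ for $t\neq0$. Let $L$ range over the numbers $2^iM\ge1$, $i\in\Z$. On $[-\pi,\pi]\setminus\{0\}$, put $\chi_L(t)=\chi(Lt)$ for $L\ge2$, and define $\chi_L$ for the remaining value $L\in[1,2)$ by $\sum_L\chi_L=1$. Inserting $\chi_L$ into the integral \eqref{kj} defines $\sfk_L$, and $\sfk=\sum_L\sfk_L$. For any $r\in\Z$, let $\Delta^r\sfk_L$ be obtained by inserting the further factor $(\mathrm e^{\ii t}-1)^r$.

The symbol of $\Delta^r\sfk_L$ is smooth on the circle and supported where $|t|\asymp1/L$. Its $k$-th derivative is $O(L^{k-\sigma-r})$. Integration by parts gives, for every $k\ge0$,
\begin{equation}\label{kL}
|\Delta^r\sfk_L(x)|\le C_{r,k}\,L^{-\sigma-r-1}\,(1+|x|/L)^{-k}.
\end{equation}
We claim that for $r\ge0$ and $d=d(x)$,
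\begin{equation}\label{piece}
|\Delta^r\sfk_L*\sfb(x)|\le C_r\begin{cases}d^{-r}\,L/d&\text{if }L\le d,\\L^{-r}\min(1,M/L)^{\sigma+1}&\text{if }L\ge d.\end{cases}
\end{equation}
For $L\ge d$, this follows from \eqref{mass} and \eqref{kL} by summing over dyadic shells around $x$.

For $L\le d$, use a smooth cut-off at scale $d$ to write $\sfb=\sfb'+\sfb''$, with $\sfb'$ supported in $|l-x|\le d/2$ and $\sfb''$ in $|l-x|\ge d/4$. Then $|\Delta^k\sfb'|\le C_kd^{\sigma-k}$, so that
\[
|\Delta^r\sfk_L*\sfb'(x)|=|\Delta^{r-k}\sfk_L*\Delta^k\sfb'(x)|\le C\,d^{-r}(L/d)^{k-\sigma-r}.
\]
For large $k$, \eqref{mass} and \eqref{kL} give $|\Delta^r\sfk_L*\sfb''(x)|\le C\,d^{-r}(L/d)^{k-\sigma-r-1}$. Taking $k\ge\sigma+r+2$ proves \eqref{piece}. Summing \eqref{piece} over $L$ with $r=0$ gives the logarithmic bound.

Finally, fix $i\in\Z$ and let $L=2^iM$. By Stirling's formula and dominated convergence, $M^{-\sigma-1}\sum_l\sfb(l)\,\mathrm e^{-\ii lt/M}\to\widehat B_j(t)$ locally uniformly in $t$. Replacing $t$ by $t/M$ in the integral for $\sfk_L$, we find that
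\begin{equation}\label{LP}
M^{\ii\im(a+b)}(M\Delta)^r\,\sfk_L*\sfb(x)=\frac1{2\pi}\int_\R(\ii t)^r\,\chi(2^it)\,\widehat F_j(t)\,\mathrm e^{\ii t\xi}\,dt+o(1).
\end{equation}
If $\xi$ stays in a compact subset of $\X$, then $d(x)\asymp M$. By \eqref{piece}, the left-hand side of \eqref{LP} is then at most $C_r\min(2^i,2^{-i(\sigma+1)})$, which is summable in $i$. The integrals on the right inherit this bound, so their sum converges locally uniformly on $\X$ for each $r$. For $r=0$ this sum equals $F_j$ as a distribution, because $\widehat F_j$ is locally integrable and of polynomial growth. Hence $F_j$ is smooth on $\X$, and summing \eqref{LP} over $i$ gives the smooth convergence.
\end{proof}

\end{document}
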